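\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[A uniform Hartree--Fock gap]{A Uniform Gap for Hartree--Fock Ground States in One Dimension and Exponential Decay of the Density Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hartree--Fock theory, Overhauser instability, Hubbard model, Jacobi matrices}

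\begin{abstract}
We prove a version of the no-unfilled-shell theorem of Bach, Lieb, Loss, and Solovej that survives the thermodynamic limit. Consider $N$ repelling fermions on an open chain of length $L$, and let $E_1\le E_2\le\dots$ be the eigenvalues of the mean-field operator of any global minimizer of the unrestricted Hartree--Fock energy. We show that at fixed density
$$E_{N+1}-E_N\ge c>0$$
with $c$ independent of $L$. This holds for spinless fermions with nearest-neighbor repulsion of any strength, for the Hubbard chain away from half filling in an explicit range of couplings, and for weakly coupled periodic wires with any number of bands. No periodicity or symmetry of the minimizer is assumed. We deduce that the density matrix decays exponentially, so these ground states are insulators, as the Overhauser instability suggests.
\end{abstract}

\maketitle

\section{Introduction}
In this paper we use the spectral theory of Jacobi matrices to show that repulsion opens a gap at the Fermi level of one-dimensional Hartree--Fock ground states.
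Consider cells $x\in\{1,\dots,L\}$, each with $m$ spin-orbitals, so that the one-particle space is $\ell^2(\{1,\dots,L\};\mathbb C^m)$. We label orbitals by $i,j$, and write $K_{ij}$ for the entries and $K(x,y)$ for the $m\times m$ blocks of a matrix $K$. Let $T$ be Hermitian, let $W_{ij}=W_{ji}\ge0$ with $W_{ii}=0$, and suppose that $T(x,y)=W(x,y)=0$ for $|x-y|>1$. For $0<\lambda\le1$ the Hartree--Fock energy is
\begin{equation}
\cE(\gamma)=\Tr T\gamma+\frac\lambda2\cW(\gamma),\qquad
\cW(\gamma)=\sum_{i,j}W_{ij}\big(\gamma_{ii}\gamma_{jj}-|\gamma_{ij}|^2\big).
\end{equation}
A \textbf{ground state} $P$ is a minimizer of $\cE$ over all orthogonal projections of rank $N$, where $0<N<mL$. Its mean-field operator is
\begin{equation}
H=T+\lambda f(P),\qquad f(\gamma)_{ij}=\delta_{ij}\sum_kW_{ik}\gamma_{kk}-W_{ij}\gamma_{ij}.
\end{equation}
We let $E_1\le E_2\le\dots$ be the eigenvalues of $H$ and call $\Delta=E_{N+1}-E_N$ the \textbf{gap}.

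Bach, Lieb, Loss, and Solovej \cite{blls} show that $P$ projects onto the $N$ lowest eigenvectors of $H$, and that $\Delta>0$ for a strictly repulsive interaction. Their lower bound is the interaction energy of the highest occupied and the lowest unoccupied orbital. For extended orbitals this is of order $1/L$, the level spacing of a metal, so the bound does not distinguish a metal from an insulator. Ghimenti--Lewin \cite{gl} prove that the Fermi level of a periodic minimizer is either empty or filled, which does not give a gap either.

Overhauser \cite{o60}, \cite{o62} shows that a density wave lowers the Hartree--Fock energy of the free Fermi sea. In one dimension such a wave opens a gap at the Fermi level, and a gapped ground state is the accepted picture in the physics literature (see for example \cite{qh}). The instability of one state does not establish this picture, since the true minimizer is unknown. It need not be periodic, and it might contain domain walls, gapless regions, or bands that are left partly filled. For the half-filled Hubbard model on a bipartite lattice, Bach--Lieb--Solovej \cite{bls} determine the minimizer. For the electron gas in two and three dimensions, Gontier--Hainzl--Lewin \cite{ghl} bound the energy gained from the instability. See \cite{bach} for a survey. We know of no earlier proof that repulsion produces a gap uniform in $L$ at a general filling.

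We write $J$ for the free hopping operator, $(J\phi)(x)=-\phi(x+1)-\phi(x-1)$, with terms outside the chain omitted. Our first result holds at every coupling and every density, and it allows an external potential of moderate size, which may be random.

\begin{theorem}\label{chain}
Let $V>0$, $0<\rho\le1/2$, and $0\le v_*<2-2\cos\pi\rho$. Let $m=\lambda=1$, $W_{x,x+1}=V$, and $T=J+v$ with any potential $0\le v_x\le v_*$. There is $c=c(V,\rho,v_*)>0$ such that every ground state with $\rho\le N/L\le1-\rho$ has $\Delta\ge c$.
\end{theorem}

The \textbf{Hubbard chain} is the case $m=2$, $\lambda=1$, $T=J$, with $W_{ij}=U$ for the two orbitals of one cell and $W_{ij}=0$ otherwise. Its interaction energy is $U\sum_x\det\gamma(x,x)$, and noncollinear spins are allowed. For $0<\rho<1$ let
\begin{equation}
U_0(\rho)=U_0(2-\rho)=\min\Big\{2\cos\frac{\pi\rho}2,\ \frac4\rho\Big(1-\cos\frac{\pi\rho}2\Big)\Big\}.
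\end{equation}
For instance, $U_0=\sqrt2$ at quarter filling.

\begin{theorem}\label{hubbard}
Let $\rho\in(0,2)$, $\rho\ne1$, and $0<U<U_0(\rho)$. Then $\liminf\Delta>0$ along every sequence of ground states of the Hubbard chain with $L\to\infty$ and $N/L\to\rho$.
\end{theorem}

We do not claim that $U_0$ is optimal, and at fixed $U$ the theorem leaves out a neighborhood of half filling. Some upper bound on $U$ should be expected. Bach--Lieb--Travaglia \cite{blt} show that at low density and large $U$ the minimizer among states of definite $S_z$ is a saturated ferromagnet, which is a free Fermi sea.

A \textbf{periodic wire} has $T(x,x)=T_0$ and $T(x,x+1)=T_1$ with $T_1$ invertible, and a translation invariant $W$ that is positive for all distinct orbitals in the same or adjacent cells. Its bands are the analytic eigenvalue branches of $\hat T(k)=T_0+T_1e^{ik}+T_1^*e^{-ik}$. We call an energy $\mu_0$ in a band \textbf{regular} if every branch has nonzero slope wherever it equals $\mu_0$, and $\mu_0$ is not an eigenvalue of $T$ on either half-line. This excludes only countably many energies. We let $\rho_0$ be the integrated density of states per cell at $\mu_0$.

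\begin{theorem}\label{wire}
Let $\mu_0$ be a regular energy of a periodic wire. There is $C$ such that every ground state with $\lambda<1/C$, $L>C$, and $|N/L-\rho_0|<1/C$ satisfies
\begin{equation}\label{gap bound}
\Delta\ge\exp(-C\lambda^{-4}).
\end{equation}
\end{theorem}

For a single band the expected order of the gap is $\exp(-C/\lambda)$, and we do not obtain this exponent. In Section \ref{section gap} we also show

\begin{corollary}\label{decay}
In each of the three theorems, with $\lambda$ fixed, there are $C,c>0$ such that $\|P(x,y)\|\le Ce^{-c|x-y|}$ for all large $L$ and all $x,y$.
\end{corollary}

The theorems follow from one criterion. Put $\mu=E_{N+1}$ and $h=H-\mu$. We call a sequence of ground states \textbf{admissible} if $m$ is fixed, $L\to\infty$, and $\|T\|$, $W_{ij}$, and $\|H(x,x+1)^{-1}\|$ are uniformly bounded. The coupling $\lambda$ may vary along the sequence. We translate each chain so that one of its cells is at $0$ and pass to a subsequence on which all the data converge entrywise. The result is a \textbf{local limit}, a version of the right limits of Last--Simon \cite{ls}. It lives on $\mathbb Z$ or on a half-line, and we keep the letters $h,P,W,\mu$ for it. The limit $P$ need not be a projection, but
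\begin{equation}\label{limit}
0\le P\le1,\qquad [h,P]=0,\qquad hP\le0\le h(1-P).
\end{equation}
Thus $P=1$ on the spectral subspace $h<0$ and $P=0$ on the spectral subspace $h>0$.

Let $\chi_x$ be the indicator of the cells $y\le x$, and let $\langle x\rangle=(1+x^2)^{1/2}$. The \textbf{current} of a Hermitian matrix $D$ is $j_x(D)=\Tr([h,\chi_x]D)$. It involves only the blocks $D(x,x+1)$ and $D(x+1,x)$.

\begin{definition}\label{inert}
A nonzero matrix $D$ is an \textbf{inert kernel} of a local limit if
\begin{enumerate}
\item $D=\phi\phi^*-\psi\psi^*$, where $h\phi=h\psi=0$ and $\phi,\psi$ need not be in $\ell^2$;
\item $\sum_x\langle x\rangle^{-2}\|D(x,x)\|^2<\infty$;
\item $j_x(D)=0$ for all $x$;
\item $\phi_i\psi_j=\phi_j\psi_i$ whenever $W_{ij}>0$;
\item $[P,f(D)]=0$ entrywise.
\end{enumerate}
\end{definition}

Such a kernel describes a standing wave at the Fermi level that gains no exchange energy and does not polarize the occupied states. In Section \ref{section gap} we prove

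\begin{theorem}\label{criterion}
Suppose that no local limit of an admissible sequence has an inert kernel. Then there is $C$ such that \eqref{gap bound} holds for all but finitely many of its terms.
\end{theorem}

For motivation we recall Overhauser's argument. He mixes plane waves near the two Fermi points over $n$ dyadic scales of energy. The kinetic cost is proportional to $n$ and the exchange gain to $\lambda n^2$, so the gain wins for large $n$. The same logarithm drives the Peierls instability \cite{peierls}, \cite{flls}. We have no plane waves, and we work with one normalized eigenvector $u$, $hu=0$. Let
\begin{equation}\label{Q}
q(\phi)=\langle\phi,|h|\phi\rangle,\quad s_y(x)=\sgn(x-y),\quad
\cQ=\sum_y|u(y)|^2q(s_yu).
\end{equation}
We build a trial state from the kernel $\sgn(x-y)u(x)u(y)^*$. Kernels of this form generate the isospectral flows of inverse Sturm--Liouville theory \cite{pt}. Stability against this trial state bounds $\cQ$ from above. Stability against the transfer of one particle gives a Gagliardo--Nirenberg inequality, and this bounds $\cQ$ from below by a multiple of $\log(1/\Delta)$. The two bounds together give the gap.

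In Section \ref{section chain} we exclude inert kernels for the spinless chain. Section \ref{section variation} collects the consequences of minimality, and in Section \ref{section bounds} we derive the Gagliardo--Nirenberg inequality. In Section \ref{section models} we exclude inert kernels for the other two models. As an example, in Section \ref{section example} we consider free hopping along a wire.

Throughout, $\|\cdot\|_2$ is the Hilbert--Schmidt norm and $\|\phi\|_4^4=\sum_x|\phi(x)|^4$. Constants $C,c>0$ may depend on the admissible sequence but not on its term. We often use the identities
\begin{align}
\langle\psi,f(\phi\phi^*)\psi\rangle&=\frac12\sum_{i,j}W_{ij}|\phi_i\psi_j-\phi_j\psi_i|^2,\qquad f(\phi\phi^*)\phi=0,\label{wedge}\\
D_{ii}D_{jj}-|D_{ij}|^2&=-|\phi_i\psi_j-\phi_j\psi_i|^2\quad\text{for }D=\phi\phi^*-\psi\psi^*.\label{minor}
\end{align}
By \eqref{wedge}, $f$ preserves positivity, so that $0\le f(P)\le f(1)$.

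\section{The Spinless Chain}\label{section chain}

The aim of this section is

\begin{proposition}\label{chain prop}
A sequence of ground states as in Theorem \ref{chain} with $L\to\infty$ is admissible, and its local limits have no inert kernel.
\end{proposition}

Conjugation by diagonal unitaries changes the phases of the entries $P_{x,x+1}$ arbitrarily, and it affects only the term $-2\sum\Re P_{x,x+1}$ of the energy. Hence $P_{x,x+1}\ge0$. So $h$ is a real Jacobi matrix with off-diagonal entries $-a_x$, where $a_x=1+VP_{x,x+1}\in[1,1+V]$. This gives admissibility. We fix a local limit and prove two lemmas.

\begin{lemma}\label{indefinite}
Neither $h\ge0$ nor $h\le0$.
\end{lemma}

\begin{proof}
The eigenvalues of $J$ on the finite chain are $-2\cos(\pi k/(L+1))$, and $0\le H-J\le v_*+2V$. Therefore
$$-2\cos\pi\rho\le\mu\le2\cos\pi\rho+v_*+2V.$$
If $h\ge0$, then $\ran P\subset\ker h$, which has dimension at most one. So the entries of $f(P)$ tend to zero at infinity. Slowly varying test functions placed far away give $0\le-2+v_*-\mu$. If $h\le0$, the same reasoning applies to $1-P$, and test functions of alternating sign give $0\ge2+2V-\mu$. Both contradict $v_*<2-2\cos\pi\rho$.
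\end{proof}

\begin{lemma}\label{definite}
If there is an inert kernel, then $h\ge0$ or $h\le0$.
\end{lemma}

\begin{proof}
By condition (4) of Definition \ref{inert}, $\phi$ and $\psi$ have zero Wronskian, so we may take $D=\phi\phi^*$. By (3), the real and imaginary parts of $\phi$ have zero Wronskian, so we may take $\phi$ real. By (2),
\begin{equation}\label{growth}
\sum_x\langle x\rangle^{-2}\phi_x^4<\infty.
\end{equation}
Let $b_x=\phi_x\phi_{x+1}$ and $(B\eta)_x=\phi_x\eta_{x+1}-\phi_{x+1}\eta_x$. Then $M=f(D)/V$ equals $B^*B$. For finitely supported real $F$, with $F'_x=F_{x+1}-F_x$, direct computation gives
\begin{equation}\label{factor}
B(F\phi)=bF',\qquad M(F\phi)=B^*(bF'),\qquad h(F\phi)=B^*(aF').
\end{equation}

The off-diagonal entries of $M$ are $-b_x=O(\langle x\rangle)$, so Carleman's argument applies. If $\eta\in\ell^2$ and $M\eta=\pm i\eta$, summation by parts gives
$$\sum_{|x|\le R}|\eta_x|^2\le CR\sum_{R\le|x|\le R+1}|\eta_x|^2.$$
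The right side has lower limit zero, so $\eta=0$. Thus $M$ is essentially self-adjoint on finitely supported vectors. Its closure has domain $\{\eta\in\ell^2:M\eta\in\ell^2\}$, and $\langle\eta,M\eta\rangle=\|B\eta\|^2$ there. By (5), $P$ commutes with this closure and hence with its square root. Since $P^2\le P$,
\begin{equation}\label{BP}
\|BP\eta\|^2\le\langle P\eta,M\eta\rangle
\end{equation}
for finitely supported $\eta$. The same holds with $1-P$ in place of $P$.

Fix a bond $(x,x+1)$. Let $F$ equal $1$ on $[x-R,x]$, vanish outside $(x-2R,x]$, and be linear on $[x-2R,x-R]$. On a half-line we restrict $F$ to it. Then $F'=-\delta_x+g$, and by \eqref{growth} the vectors $g$, $bg$, and $B^*(ag)$ tend to zero in $\ell^2$ as $R\to\infty$. Let $\eta=F\phi$ and $r=b_x/a_x$. By \eqref{factor},
$$(M-rh)\eta=B^*\big((b-ra)g\big),\qquad h\eta\to-a_x\zeta_x,$$
where $\zeta_x=\phi_x\delta_{x+1}-\phi_{x+1}\delta_x\ne0$.

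Suppose that $b_x\ge0$. Since $Ph\le0$, \eqref{BP} gives
$$\|BP\eta\|^2\le\langle P\eta,(M-rh)\eta\rangle\le\|BP\eta\|\,\|(b-ra)g\|.$$
So $BP\eta\to0$, and $\langle\eta,Ph\eta\rangle=\langle BP\eta,aF'\rangle\to0$. As $Ph$ is bounded and semidefinite, $Ph\eta\to0$, that is, $P\zeta_x=0$. If $b_x\le0$, the same argument for $1-P$ gives $P\zeta_x=\zeta_x$.

In particular $b_x\ne0$ for all $x$, and $\phi$ has no zeros. Since $\langle\zeta_x,\zeta_{x+1}\rangle=-\phi_x\phi_{x+2}\ne0$, neighboring $\zeta_x$ belong to the same eigenvalue of $P$. Hence all $b_x$ have the same sign. Every finitely supported real vector has the form $F\phi$, and $\langle F\phi,hF\phi\rangle=\sum a_xb_x(F'_x)^2$ by \eqref{factor}.
\end{proof}

Lemmas \ref{indefinite} and \ref{definite} together give Proposition \ref{chain prop}.

\section{Variational Principle and the Stability Inequality}\label{section variation}

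Here $P$ is a ground state on a finite chain. We first show

\begin{lemma}\label{gradient}
For every projection $\gamma$ of rank $N$,
$$c\,\|[T+\lambda f(\gamma),\gamma]\|_2^2\le\cE(\gamma)-\cE(P).$$
\end{lemma}

\begin{proof}
Let $K=[\gamma,T+\lambda f(\gamma)]$ and $\gamma_t=e^{tK}\gamma e^{-tK}$. The derivative of $\cE(\gamma_t)$ at $0$ is $\Tr K^2=-\|K\|_2^2$. The second derivative is
$$\Tr\big((T+\lambda f(\gamma_t))[K,[K,\gamma_t]]\big)+\lambda\cW([K,\gamma_t])\le C\|K\|_2^2.$$
Now use $\cE(\gamma_t)\ge\cE(P)$ at $t=1/C$.
\end{proof}

Taking $\gamma=P$ gives $[H,P]=0$. For $D=\gamma-P$ we have
\begin{equation}\label{expansion}
\cE(\gamma)-\cE(P)=\Tr HD+\frac\lambda2\cW(D).
\end{equation}
With $D=bb^*-aa^*$, for unit vectors $a\in\ran P$ and $b\in\ker P$, this is the inequality of \cite{blls}:
\begin{equation}\label{shell}
0\le\lambda\langle a,f(bb^*)a\rangle\le\langle b,Hb\rangle-\langle a,Ha\rangle.
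\end{equation}
It implies \eqref{limit}. Let $S=1-2P$, so that $|h|=Sh$. We fix unit vectors $u\in\ker P$ and $\tilde u\in\ran P$ with $hu=0$ and $h\tilde u=-\Delta\tilde u$.

For Hermitian $D$, and with $t_\pm=\max\{\pm t,0\}$, we let
\begin{equation}
\Phi(D)=\|hD\|_2^2+\|[P,f(D)]\|_2^2+\cW(D)_-.
\end{equation}

\begin{lemma}\label{stability}
Suppose that $D=bb^*-aa^*$ as in \eqref{shell}, or that $D$ is Hermitian with $SD=-DS$. Then
$$\Phi(D)\le C\lambda^{-2}\big(\Tr|h|D^2+\cW(D)_+\big).$$
\end{lemma}

\begin{proof}
If $D=\gamma-P$, then $D^2=(1-P)D(1-P)-PDP$, so $\Tr HD=\Tr|h|D^2$ (compare \cite{flls}, \cite{ghl}). Lemma \ref{gradient} and \eqref{expansion} become
\begin{equation}\label{master}
c\,\big\|[h,D]+\lambda[f(D),P]+\lambda[f(D),D]\big\|_2^2\le\Tr|h|D^2+\frac\lambda2\cW(D).
\end{equation}
If $SD=-DS$, let $K=[D,P]$. Then $e^{tK}Pe^{-tK}=P+tD+O(t^2)$. We apply \eqref{master} to this projection, divide by $t^2$, and let $t\to0$. This gives \eqref{master} for $D$ without the term $\lambda[f(D),D]$.

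If $D=bb^*-aa^*$, then $f(D)D=-f(bb^*)aa^*-f(aa^*)bb^*$ by \eqref{wedge}. The operators $f(aa^*)$ and $f(bb^*)$ are positive and bounded, so \eqref{wedge} and \eqref{shell} give
$$\lambda^2\|[f(D),D]\|_2^2\le C\lambda^2\langle a,f(bb^*)a\rangle\le C\Tr|h|D^2.$$

In both cases $\|hD\|_2^2\le\|h\|\Tr|h|D^2$. The right side of \eqref{master} is nonnegative, which bounds $\cW(D)_-$, and the triangle inequality bounds $[P,f(D)]$.
\end{proof}

\section{Bounds on Kernels near the Diagonal}\label{section bounds}

In this section we assume the hypothesis of Theorem \ref{criterion} and discard finitely many terms of the sequence.

Let $\cC$ be the closed cone of Hermitian matrices, of a given size, with at most one positive and at most one negative eigenvalue. It consists of the matrices $\phi\phi^*-\psi\psi^*$, and it contains all matrices $\phi\psi^*+\psi\phi^*$. By \eqref{minor}, $\cW\le0$ on $\cC$. Let $D_{x,R}$ be the principal submatrix of $D$ on the cells within distance $R$ of $x$. With distances taken in $\|\cdot\|_2$, we let
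\begin{align}
\|D\|_*^2&=\sum_{|x-y|\le2}\|D(x,y)\|_2^2,\\
\Gamma(D)&=\sum_x\Big(|j_x(D)|^2+\sum_{R\ge1}R^{-4}\dist(D_{x,R},\cC)^2\Big).
\end{align}
Let $d_{ij}=D_{ii}D_{jj}-|D_{ij}|^2$. Suppose that $i$ is in cell $x$, $W_{ij}>0$, and $d_{ij}>0$. Then the $2\times2$ submatrix on $\{i,j\}$ has two eigenvalues of the same sign, and by Weyl's inequality one of them has modulus at most $\dist(D_{x,1},\cC)$. Hence $d_{ij}\le\dist(D_{x,1},\cC)\|D_{x,1}\|_2$, and
\begin{equation}\label{positive part}
\cW(D)_+\le\sum_{i,j}W_{ij}(d_{ij})_+\le C\,\Gamma(D)^{1/2}\|D\|_*.
\end{equation}

\begin{lemma}\label{coercive}
For every Hermitian $D$ we have $\|D\|_*^2\le C(\Phi(D)+\Gamma(D))$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are matrices with $\|D\|_*=1$ and $\Phi(D)+\Gamma(D)\to0$. By \eqref{positive part},
$$\sum W_{ij}|d_{ij}|\le2\sum W_{ij}(d_{ij})_++\cW(D)_-\to0.$$
Let $\alpha_x=\sum_{|y-x|\le2}\|D(x,y)\|_2^2$. Let $\beta_x$ be the term with index $x$ in $\Gamma(D)$, plus the contribution of the rows in cell $x$ to
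$$\|hD\|_2^2+\|[P,f(D)]\|_2^2+\sum W_{ij}|d_{ij}|.$$
Then $\sum\alpha_x=1$ and $\sum\beta_x\le\theta$, where $0<\theta\to0$. Let $c_0=\sum_{x\in\mathbb Z}\langle x\rangle^{-2}$. There is a cell $z$ with $\alpha_z>0$ and
$$\sum_x\langle x-z\rangle^{-2}(\alpha_x+\beta_x/\theta)\le2c_0\alpha_z,$$
because the sum of the left side over $z$ is at most $2c_0$. We translate $z$ to $0$ and divide $D$ by $\alpha_z^{1/2}$. Now $\alpha_0=1$, $\sum\langle x\rangle^{-2}\alpha_x\le2c_0$, and $\beta_x\to0$ for each $x$.

Each block $D(x,y)$ with $|x-y|\le2$ stays bounded. Since $(hD)(x,y)\to0$ and the off-diagonal blocks of $h$ have bounded inverses, induction on $|x-y|$ shows that every block stays bounded. We pass to a local limit along which $D$ converges entrywise.

The limit $D$ is nonzero and satisfies $hD=0$ and conditions (2), (3), (5) of Definition \ref{inert}. It has $d_{ij}=0$ whenever $W_{ij}>0$, and all its finite principal submatrices lie in $\cC$. Let $G$ be an invertible principal submatrix of maximal size, and let $Z$ consist of the corresponding columns of $D$. Then $D=ZG^{-1}Z^*$, and $G$ is either $1\times1$, or $2\times2$ and indefinite. This gives (1), and \eqref{minor} gives (4). So $D$ is inert, a contradiction.
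\end{proof}

We can now prove the Gagliardo--Nirenberg inequality.

\begin{lemma}\label{GN}
There is $c>0$ such that, with $\kappa=c\lambda^2$,
\begin{equation}\label{GN inequality}
\kappa\|\phi\|_4^4\le\|\phi\|^2\big(q(\phi)+\Delta\|\phi\|^2\big)
\end{equation}
whenever $\phi=Fu$ and $F$ is a real function of the cell.
\end{lemma}

\begin{proof}
We start with $F=1$. Let $D_0=uu^*-\tilde u\tilde u^*$, and let $D_z=zu\tilde u^*+\bar z\tilde uu^*$ for $z=1,i$. These three matrices lie in $\cC$ and have $\Tr|h|D^2=\Delta$, so $\Phi\le C\lambda^{-2}\Delta$ by Lemma \ref{stability}. An eigenvector of $h$ has zero current, so $\Gamma(D_0)=0$. Also $|j_x(D_z)|\le2|\omega_x|$, where
$$\omega_x=\langle\tilde u,[h,\chi_x]u\rangle=-\Delta\langle\tilde u,\chi_xu\rangle.$$
The first expression gives $\sum|\omega_x|\le C$, and the second gives $|\omega_x|\le\Delta$. Hence $\Gamma(D_z)\le C\Delta$. Since $D_1-iD_i=2u\tilde u^*$, Lemma \ref{coercive} yields
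\begin{equation}\label{flat}
\|u\|_4^4\le\sum_x\big(\|D_0(x,x)\|_2^2+2|u(x)|^2|\tilde u(x)|^2\big)\le C\lambda^{-2}\Delta.
\end{equation}

In general we may assume that $\|\phi\|=1$. Write $\phi=\alpha a+\beta b$ with unit vectors $a\in\ran P$, $b\in\ker P$, and $\alpha,\beta\ge0$. Then $q(\phi)=\alpha^2q(a)+\beta^2q(b)$ and
\begin{align*}
\phi\phi^*=uu^*&-\alpha^2(uu^*-aa^*)+\beta^2(bb^*-\tilde u\tilde u^*)\\
&-\beta^2D_0+\alpha\beta(ab^*+ba^*).
\end{align*}
We have $\|f(uu^*)\|_2^2\le C\|u\|_4^4$, which is bounded in \eqref{flat}. Lemma \ref{stability} applies to each of the other four matrices. Therefore
$$\|[P,f(\phi\phi^*)]\|_2^2\le C\lambda^{-2}(q(\phi)+\Delta).$$
Moreover $\|h\phi\|^2\le Cq(\phi)$, $\cW(\phi\phi^*)=0$, and
$$j_x(\phi\phi^*)=F(x)F(x+1)j_x(uu^*)=0.$$
Lemma \ref{coercive} with $D=\phi\phi^*$ gives \eqref{GN inequality}.
\end{proof}

\section{Absence of inert kernels in the case of the Hubbard chain and of a periodic wire}\label{section models}

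\begin{proposition}\label{hubbard prop}
Let $\rho<1$ in Theorem \ref{hubbard}. Then no local limit has an inert kernel.
\end{proposition}

\begin{proof}
Here $f(D)$ is block diagonal, with blocks $U(\tr D(x,x)-D(x,x))$. Let $k_F=\pi\rho/2$. Since $0\le f(P)\le U<2\cos k_F$, we have
$$\mu=-2\cos k,\qquad k_F\le k<\pi/2.$$
In particular $C_x=h(x,x)$ is positive definite. We first show that $B_x=P(x,x+1)$ is positive definite as well.

On a finite chain, let $\gamma$ be obtained from $P$ by applying a unitary $R\in U(2)$ in all cells to the right of $x$. The energy changes only through the hopping on the bond $(x,x+1)$. Lemma \ref{gradient}, rotated back, reads
\begin{equation}\label{rotation}
c\,\|[K_R,P]\|_2^2\le2\Re\tr B_x(1-R^*),
\end{equation}
where the only nonzero blocks of $K_R$ are $K_R(x,x+1)=1-R$ and its adjoint. This inequality passes to the local limit. Its right side is nonnegative for all $R$, so $\Re\tr B_x=\tr|B_x|$, and $B_x\ge0$.

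Suppose that $B_xe=0$ for a unit vector $e$. Taking $R=1+(z-1)ee^*$ with $z=-1,i$ in \eqref{rotation}, we find that $P$ commutes with $(\delta_xe)(\delta_{x+1}e)^*$ and with its adjoint. So $\delta_xe$ and $\delta_{x+1}e$ are eigenvectors of $P$ with a common eigenvalue. This eigenvalue is zero, because $hP\le0$ and $C_x>0$. Whenever $P\delta_ye=0$, the vector $C_ye$ is a multiple of $e$, and $[h,P]=0$ gives $P(\delta_{y-1}+\delta_{y+1})e=0$. By induction $P\delta_ye=0$ for all $y$.

Let $n_y=\tr P(y,y)$. Now $h$ equals $J-\mu$ on the spin component orthogonal to $e$, so $n_y\to k/\pi$ at infinity. On the component along $e$ we have $h=J+Un-\mu\ge0$. Hence $Uk/\pi\ge2-2\cos k$. The function $(1-\cos k)/k$ increases on $(0,\pi/2)$, so this contradicts $U<U_0(\rho)$. Thus $B_x>0$.

Now let $D$ be inert, and let $f_x$ be the blocks of $f(D)$. Condition (5) gives $B_xf_{x+1}=f_xB_x$. Adding the adjoint relation, we see that $f_{x+1}-f_x$ anticommutes with $B_x>0$, so it vanishes. Hence $D(x,x)=D_0$ does not depend on $x$. Let $Y_x=D(x,x+1)$. By (4), $\phi(x)$ and $\psi(x)$ are parallel, so $Y_x$ has rank at most one. By (3), $\tr Y_x$ is real. At an interior cell $x$, the equation
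$$D(x+1,y)+D(x-1,y)=C_xD(x,y)$$
with $y=x$ and $y=x\pm1$ gives
\begin{equation}\label{Y}
Y_x^*+Y_{x-1}=C_xD_0,\qquad C_xY_x=Y_{x-1}C_x.
\end{equation}

If $D_0=0$, then $C_xY_x$ is anti-Hermitian by \eqref{Y}, so $C_xY_x=\pm i\xi\xi^*$. As $\tr Y_x=\pm i\xi^*C_x^{-1}\xi$ is real, $Y_x=0$. So $D$ vanishes on two adjacent cells, and $hD=Dh=0$ forces $D=0$.

If $D_0\ne0$, we multiply $D$ by a real number so that $D_0=ee^*$ with $|e|=1$. All $\phi(x)$ and $\psi(x)$ are then multiples of $e$. So $Y_x=t_xee^*$ with $t_x$ real, and $t_x^2\ge1$ by \eqref{minor}. By \eqref{Y} and $C_x>0$, $t_x=t\ge1$ is constant and $C_xe=2te$. At the end cell of a half-line, the first equation of \eqref{Y} has one term missing and gives $C_xe=te$. Hence the component along $e$ reduces $h$, and on it
$$\langle\eta,h\eta\rangle\ge\sum_x|\eta(x+1)-\eta(x)|^2>0\qquad(\eta\ne0).$$
So $P$ vanishes on this component, which contradicts $B_x>0$.
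\end{proof}

\begin{proposition}\label{wire prop}
For a periodic wire and a regular energy $\mu_0$, let $\lambda\to0$, $L\to\infty$, and $N/L\to\rho_0$. Then no local limit has an inert kernel.
\end{proposition}

\begin{proof}
We have $\|H-T\|\to0$, and the integrated density of states is continuous and strictly increasing near $\mu_0$. So $h=T-\mu_0$ in every local limit. This operator has no kernel, and $P$ is its negative spectral projection.

Let $D$ be inert. By (4), $\phi$ and $\psi$ are linearly dependent on two adjacent cells, and hence everywhere, since $T_1$ is invertible. So we may take $D=\phi\phi^*$, and $\phi$ is polynomially bounded by (2).

The solution $\phi$ is a finite sum of terms $x^lz^x\xi_l$, and those with the same $z$ form a solution on $\mathbb Z$. Suppose that $z=e^{ik}$ occurs with top degree $l\ge1$. Then
$$(\hat T(k)-\mu_0)\xi_l=0,\qquad(\hat T(k)-\mu_0)\xi_{l-1}=il\hat T'(k)\xi_l.$$
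The compression of $\hat T'(k)$ to $\ker(\hat T(k)-\mu_0)$ has the slopes of the bands as its eigenvalues, so it is invertible. This forces $\xi_l=0$. Hence, up to a decaying term in the half-line case,
\begin{equation}\label{bloch}
\phi(x)=\sum_\alpha c_\alpha e^{ik_\alpha x}\xi_\alpha,
\end{equation}
where $\xi_\alpha$ is the value at $k_\alpha$ of an analytic unit eigenvector whose band crosses $\mu_0$ with slope $v_\alpha\ne0$. The sum is nonzero because $h$ has no kernel. On a half-line we translate to infinity along $x_n$ with $e^{ik_\alpha x_n}\to1$ for all $\alpha$. Conditions (3), (5), and \eqref{limit} persist, so we may assume that \eqref{bloch} holds exactly on $\mathbb Z$.

The mean of $j_x(D)$ over $x$ is $i\sum|c_\alpha|^2v_\alpha$, and it vanishes. So $\phi=\phi^++\phi^-$, where the parts with $v_\alpha>0$ and $v_\alpha<0$ are both nonzero. Let $G(t)=\int g(s)e^{ist}ds$ with $0\ne g\in C_c^\infty(1,2)$, and let $G_\ell(x)=\ell^{-1/2}G(x/\ell)$. Multiplication by $G_\ell$ increases momenta by an amount between $1/\ell$ and $2/\ell$. This raises the energy of $\phi^+$ and lowers that of $\phi^-$, so
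$$PG_\ell\phi^+\to0,\qquad(1-P)G_\ell\phi^-\to0$$
in $\ell^2$ as $\ell\to\infty$. The operator $M=f(D)$ is bounded and commutes with $P$, so $\langle G_\ell\phi^+,MG_\ell\phi^-\rangle\to0$. Also $MG_\ell\phi=[M,G_\ell]\phi\to0$. Subtracting, we get $\langle G_\ell\phi^+,MG_\ell\phi^+\rangle\to0$.

By \eqref{wedge}, the limit of this quantity is $\int|G|^2$ times the mean of the nonnegative almost periodic sequence
$$x\mapsto\frac12\sum_{i\text{ in cell }x}\ \sum_jW_{ij}|\phi_i\phi^+_j-\phi_j\phi^+_i|^2.$$
So the sequence vanishes, and $\phi$ and $\phi^+$ are linearly dependent. This is impossible, since $\phi^+$ and $\phi^-$ are nonzero combinations of disjoint sets of independent waves.
\end{proof}

\section{The Trial Kernel and the Gap}\label{section gap}

We keep the assumptions of Section \ref{section bounds} and estimate the quantity $\cQ$ of \eqref{Q} from both sides. Let $p_x=|u(x)|^2$.

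\begin{lemma}\label{upper}
We have $\cQ\le C\lambda^{-2}\|u\|_4^4$.
\end{lemma}

\begin{proof}
Let $A(x,y)=\sgn(x-y)u(x)u(y)^*$ and $D=SA-AS$. Then $D$ is Hermitian, $SD=-DS$, and
\begin{equation}\label{cost}
\Tr|h|D^2\le4\||h|^{1/2}A\|_2^2=4\cQ.
\end{equation}
With $w_y=Ss_yu$ we have $D(x,y)=w_y(x)u(y)^*+u(x)w_x(y)^*$.

Let $p_{x,R}=\sum_{|y-x|\le R}p_y$ and $\sigma=\|u\|_4^2$, so that $\sum_xp_{x,R}^2\le(2R+1)^2\sigma^2$. For $|y-x|\le R$ we have $\|w_y-w_x\|^2\le4p_{x,R}$. Hence the matrix $D^x=w_xu^*+uw_x^*\in\cC$ satisfies
\begin{equation}\label{local}
\|(D-D^x)_{x,R}\|_2\le4p_{x,R}.
\end{equation}
Its current is $j_x(D^x)=2i\Im\langle w_x,h\chi_xu\rangle$. Let $1_x$ be the indicator of cell $x$. Since $s_x=1-2\chi_x+1_x$ and $hu=0$,
$$\langle w_x,h\chi_xu\rangle=-2q(\chi_xu)+\langle1_xu,S[h,\chi_x]u\rangle.$$
The first term is real and the second is at most $Cp_{x,1}$ in modulus. Together with \eqref{local}, this gives
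\begin{equation}\label{defect}
\Gamma(D)\le C\sigma^2.
\end{equation}

The vector $g_y=hs_yu=[h,s_y]u$ is supported within distance one of $y$ and is orthogonal to $u$. It satisfies $\|g_y\|^2\le Cp_{y,1}$ and $\langle g_y,w_y\rangle=q(s_yu)$. If $u'$ is the restriction of $u$ to the cells within distance one of $y$, then $\langle g_y,D^yu'\rangle=p_{y,1}q(s_yu)$. By \eqref{local} it follows that
$$q(s_yu)\le C(\|D_{y,1}\|_2+p_{y,1}).$$
This is also true if $p_{y,1}=0$, since then $g_y=0$. We multiply by $p_y$ and sum to get
\begin{equation}\label{gain}
\cQ\le C\sigma(\|D\|_*+\sigma).
\end{equation}

We combine Lemmas \ref{stability} and \ref{coercive} with \eqref{positive part}, \eqref{cost}, \eqref{defect}, and \eqref{gain}. The result is
$$\|D\|_*^2\le C\lambda^{-2}\sigma(\|D\|_*+\sigma).$$
So $\|D\|_*\le C\lambda^{-2}\sigma$, and \eqref{gain} finishes the proof.
\end{proof}

By \eqref{flat}, $\Delta>0$. For the lower bound we expand in Schauder functions, as in the L\'evy--Ciesielski construction of Brownian motion, and use the mass of $u$ as the coordinate.

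\begin{lemma}\label{lower}
With $\kappa$ as in Lemma \ref{GN},
$$\cQ\ge2^{-9}\kappa\,\|u\|_4^4\log_2\big(2^{-13}\kappa/\Delta\big).$$
\end{lemma}

\begin{proof}
We may assume that $\Delta\le\kappa/16$. Let $t_x=p_1+\dots+p_x$ and $I_x=[t_{x-1},t_x]$. We regard the $I_x$ as arcs of the circle $\mathbb R/\mathbb Z$. Let $\Psi(t)=|h|^{1/2}s_yu$ for $t\in I_y$, so that $\int\|\Psi\|^2=\cQ$. For a Lipschitz function $G$ on the circle,
$$\sum_y\big(G(t_y)-G(t_{y-1})\big)s_y(x)=G(t_{x-1})+G(t_x)-2G(0).$$
Since $hu=0$, this gives $\int G'\Psi=|h|^{1/2}Fu$, where $F(x)=G(t_{x-1})+G(t_x)$.

Rotate the dyadic arcs of lengths $1,\frac12,\frac14,\dots$ by a common uniformly random angle. For each such arc $I$, let $G_I$ be the tent function of height one on $I$, and let $\phi_I=F_Iu$ be the corresponding vector. The derivatives $G_I'$ are orthogonal, and $\int|G_I'|^2=4/|I|$. By Bessel's inequality,
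\begin{equation}\label{bessel}
\cQ\ge\frac14\sum_I|I|\,q(\phi_I).
\end{equation}

Let $\sigma_I$ be the sum of $p_x^2$ over the cells for which $I_x$ lies in the middle half of $I$. On these cells $F_I\ge1$, so $\|\phi_I\|_4^4\ge\sigma_I$. Also $\sigma_I\le|I|^2/4$. We claim that
\begin{equation}\label{one arc}
|I|\,q(\phi_I)\ge\kappa\sigma_I/8-8\Delta|I|^2.
\end{equation}
The cells with $I_x\subset I$ contribute at most $4|I|$ to $\|\phi_I\|^2$. At most two other cells contribute, one at each end of $I$. If their total contribution is at most $4|I|$, then $\|\phi_I\|^2\le8|I|$, and \eqref{GN inequality} gives the claim. Otherwise these two cells carry at least half of $\|\phi_I\|^2$, so $\|\phi_I\|_4^4\ge\|\phi_I\|^4/8$. Then \eqref{GN inequality} gives
$$q(\phi_I)\ge(\kappa/8-\Delta)\|\phi_I\|^2\ge\kappa|I|/4,$$
and the claim holds again.

Let $\theta=(128\Delta/\kappa)^{1/2}$. We call a pair $(x,I)$ good if $I_x$ lies in the middle half of $I$ and $4p_x\le|I|\le p_x/\theta$. If $I$ belongs to a good pair, then $8\Delta|I|^2\le\kappa\sigma_I/16$. So \eqref{bessel} and \eqref{one arc} give
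$$\cQ\ge\frac\kappa{64}\sum_{(x,I)\text{ good}}p_x^2.$$
By \eqref{GN inequality} with $F=1$ we have $p_x\le\theta$. Hence, if $p_x>0$, at least $\log_2(1/(8\theta))$ of the dyadic lengths lie in $[4p_x,p_x/\theta]$. For each such length, $x$ belongs to a good pair with probability $\frac12-p_x/|I|\ge\frac14$. Taking expectations gives the lemma.
\end{proof}

We now prove Theorem \ref{criterion}.

\begin{proof}
By Lemmas \ref{upper} and \ref{lower}, $\kappa\log_2(2^{-13}\kappa/\Delta)\le C\lambda^{-2}$. Since $\kappa=c\lambda^2$ and $\lambda\le1$, this gives \eqref{gap bound}.
\end{proof}

Next we deduce Theorems \ref{chain}, \ref{hubbard}, and \ref{wire}.

\begin{proof}
If Theorem \ref{chain} fails, there is a sequence of ground states with $\Delta\to0$. By Proposition \ref{chain prop} and Theorem \ref{criterion}, $L$ is bounded along it. For fixed $L$, however, $H$ lies in a compact set of Jacobi matrices with off-diagonal entries at most $-1$. These all have simple spectrum, so $\Delta$ is bounded below.

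Sequences of Hubbard ground states with $L\to\infty$ are admissible, since $H(x,x+1)=-1$. For $\rho<1$, Theorem \ref{hubbard} follows from Proposition \ref{hubbard prop} and Theorem \ref{criterion}. For $\rho>1$, let $\tau$ be multiplication by $(-1)^x$. The map $P\mapsto1-\tau P\tau$ changes the energy by $U(L-N)$, so it takes ground states of rank $N$ to ground states of rank $2L-N$. It takes $H$ to $U-\tau H\tau$, so it preserves $\Delta$.

If Theorem \ref{wire} fails, then for each $n$ there is a ground state that violates it with $C=n$. For large $n$ these form an admissible sequence, since $H(x,x+1)=T_1+O(\lambda)$. Proposition \ref{wire prop} and Theorem \ref{criterion} give a contradiction.
\end{proof}

Decay follows from the gap by polynomial approximation, as in Demko--Moss--Smith \cite{dms}. We prove Corollary \ref{decay}.

\begin{proof}
Let $K=(H-\frac12(E_N+E_{N+1}))/M$, where the constant $M$ is chosen so that $\|K\|\le1$. Then
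$$1-2P=K(K^2)^{-1/2}=\sum_{n\ge0}\binom{2n}n4^{-n}K(1-K^2)^n.$$
The $n$th term has norm at most $(1-\Delta^2/(4M^2))^n$, and its $(x,y)$ block vanishes if $2n+1<|x-y|$. It remains to sum the geometric series.
\end{proof}

\section{Example: Free Hopping along a Wire}\label{section example}

Let $T_1=-1$, and let $T_0$ be any Hermitian matrix, with eigenvalues $\epsilon_1,\dots,\epsilon_m$. This includes ladders, strips, and tubes cut from the square lattice, with or without spin. The operator $T$ is the direct sum of the operators $J+\epsilon_\alpha$. It has no eigenvalues on a half-line, and its bands are $\epsilon_\alpha-2\cos k$. So every energy in a band is regular except for the points $\epsilon_\alpha\pm2$, and Theorem \ref{wire} applies at all but finitely many densities. For $m=2$ and $T_0=0$ we obtain the Hubbard chain with an additional nearest-neighbor repulsion. It has a uniform gap at weak coupling for every $\rho_0\in(0,2)$, including a full neighborhood of half filling.

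The band edges cannot simply be included. Take $m=1$, $T=J$, and $N=1$. The interaction energy of one particle is zero, so $P=\phi\phi^*$, where $\phi$ is the lowest eigenvector of $J$. Then $\|f(P)\|=O(1/L)$ and $\Delta\to0$. A local limit taken in the middle of the chain has $P=0$ and $h=J+2$, and the constant matrix $D_{xy}=1$ is an inert kernel, as Theorem \ref{criterion} requires.

\end{document}
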